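\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\edge}[3]{#1\xrightarrow{\,#2\,}#3}

\title{Herbrand Game Complexity via Horn Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Herbrand proof of a prenex sentence can be presented as a game between
Student and Teacher, played on a finite tree whose nodes are totally
ordered. Buss and Pudl\'ak showed that every such tree is unavoidable for
some valid sentence. Their main theorem does this uniformly: for a partial
computable sequence of trees~$T_r$ of fixed depth, the sentence for~$T_r$
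is obtained by substituting the numeral for~$r$ into a single formula.

We give a short, self-contained proof. A tree is described by Horn clauses
in unary predicates, and one truth assignment shows that Student loses
unless her play contains that tree. The uniform theorem follows by turning
the index of each predicate into an argument. For a single tree, the
construction also removes an extra block of existential quantifiers, which
Buss and Pudl\'ak had been unable to avoid.
\end{abstract}

\section{Introduction}

By Herbrand's theorem, the validity of a prenex sentence
\begin{equation}\label{eq:prenex}
\forall y_0\,\exists x_1\,\forall y_1\cdots\exists x_k\,\forall y_k\;
\varphi(y_0,x_1,y_1,\dots,x_k,y_k)
\end{equation}
is witnessed by a tautological disjunction of instances of its
matrix~$\varphi$. The Student-Teacher game describes how the instances fit
together. Teacher supplies new variables for the universal quantifiers.
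Student supplies terms for the existential ones, using the variables she
has seen so far, and she may return to an earlier position to try another
term. A play is thus a tree of depth~$k$ together with the order in which
its nodes were created. Each branch gives an instance of~$\varphi$, and
Student wins if the disjunction of these instances is a tautology.

Buss and Pudl\'ak~\cite{BP} proved that no shape of tree and no order of
play can be dispensed with. Their main result, \cite[Theorem~4.4]{BP},
starts from a partial computable sequence of totally ordered trees~$T_r$ of
depth~$k$. It gives sentences~$\Psi_r$, differing only in a numeral, whose
prefix is that of~\eqref{eq:prenex} followed by one existential block.
Student can win for~$\Psi_r$ by playing on~$T_r$ and then instantiating the
last block, and $T_r$ embeds in every tree on which she wins.

This paper gives a simpler proof of that theorem. The idea is to hand out
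marks $0,1,\dots,n$, one for each node of the desired tree. Teacher's first
variable has mark~$0$. Let $p(i)$ be the parent of node~$i$. If Student
plays a variable with mark~$i-1$ below a node with mark~$p(i)$, then
Teacher's answer receives mark~$i$. Student wins when a leaf receives
mark~$n$. These rules are Horn clauses, and we take the negation of their
conjunction as the matrix. Since Student cannot repeat a move, no mark is
given twice. So when she wins, the marked nodes form a copy of the tree.

\paragraph{Related work.}
The game originates in Kreisel's no-counterexample
interpretation~\cite{Kreisel}. Kraj\'\i\v cek, Pudl\'ak and
Takeuti~\cite{KPT} made it a tool of bounded arithmetic, where Je\v zil and
Tsintsilidas~\cite{JT} have recently compared rounds with parallel moves.
Describing a play by pointers to earlier moves is standard in Coquand's
game semantics~\cite{Coquand}; see Aschieri~\cite{Aschieri} for the
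connection with Herbrand's theorem.

Totally ordered game trees, and the use of copycat play to force an order,
are taken from~\cite{BP}. The closest earlier argument is
\cite[Section~4.3]{BP}, and our marks descend from the function
$\mathit{Time}$ used there. In that proof, $\mathit{Time}$ works together
with an edge relation that Teacher should follow, $k+1$ predicates for
correct partial branches, and a number sort carrying a theory of arithmetic
with padded codes for trees. Student's strategy comes from a sequent
calculus derivation, and the lower bound from a strategy for Teacher in a
specially built model. Here the matrix assigns the marks directly, and none
of this apparatus is needed, not even equality.

We use two classical ideas from logic programming. The truth assignment in
our lower bound is a least model in the sense of van Emden and
Kowalski~\cite{vEK}. Lemma~\ref{lem:horn}, which we prove in full, is the
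representation of computation by Horn clauses; see
T\"arnlund~\cite{Tarnlund} and, for the version by recursion equations,
\v Sebel\'\i k and \v St\v ep\'anek~\cite{SS}.

\paragraph{Outline and main results.}
Section~\ref{sec:games} recalls the definitions. Section~\ref{sec:one}
treats a single tree. It strengthens \cite[Theorem~3.1]{BP} by giving a
sentence exactly of the form~\eqref{eq:prenex}, whose existence was left
open in \cite[Section~3]{BP}. Section~\ref{sec:small} deduces the main
theorem, Theorem~\ref{thm:main}, by a translation of atomic formulas. The
only outside result used is Kleene's normal form theorem.
Appendix~\ref{sec:theory}, which is not needed for the main theorem,
reproves the variant \cite[Theorem~4.2]{BP} for games in an arithmetic
theory.

\section{Herbrand game trees}\label{sec:games}

The definitions of trees and games are those of~\cite{BP}. Except in the
appendix, we work in first-order logic without equality. Fix $k\ge1$ and
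write
\[
\Pi ~:=~ \forall y_0\,\exists x_1\,\forall y_1\cdots\exists x_k\,\forall y_k .
\]

\begin{definition}
A \emph{totally ordered tree} is a finite rooted tree whose nodes carry a
linear order~$\prec$ in which parents precede their children. It has
\emph{depth~$k$} if every leaf is at distance~$k$ from the root. An
\emph{embedding} of one such tree into another is an injection that sends
root to root and preserves and reflects both $\prec$ and the parent
relation.
\end{definition}

Throughout, $T$ denotes a totally ordered tree of depth~$k$. We call its
nodes $0,1,\dots,n$ in increasing order, and write $p(i)$ for the parent of
$i\ge1$. Thus $0$ is the root, $p(i)<i$, and $n$ is a leaf. Since the orders
are linear and parents are unique, a map $i\mapsto b_i$ from~$T$ to another
totally ordered tree is an embedding as soon as $b_0$ is the root and, for
$1\le i\le n$,
\begin{equation}\label{eq:embed}
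b_i \text{ is a child of } b_{p(i)} \quad\text{and}\quad b_{i-1}\prec b_i .
\end{equation}

\begin{definition}
A \emph{(Herbrand) game tree} for the prefix~$\Pi$ is a totally ordered
tree of depth~$k$ with variables on its nodes and terms on its edges, such
that:
\begin{itemize}
\item[(G1)] different nodes carry different variables;
\item[(G2)] every variable in the term on the edge into a node~$b$ is
carried by a node preceding~$b$;
\item[(G3)] different edges out of the same node carry different terms.
\end{itemize}
A game tree for the prefix $\Pi\,\exists\vec z$ consists of a game tree
for~$\Pi$, called its \emph{upper part}, and one or more further edges
below each leaf. The edges below a leaf carry distinct tuples of terms in
the variables of the upper part. Their ends are unlabeled and come last in
the order.
\end{definition}

We identify a node with its variable, and write $\edge{a}{t}{b}$ if $b$ is
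a child of~$a$ and the edge between them carries~$t$. The labeling of the
edges is Student's \emph{strategy}.

\begin{definition}
Substituting the labels along a branch, in order, for the quantified
variables of the prefix turns a quantifier-free formula into a \emph{branch
instance}. A game tree is \emph{winning} for a prenex sentence if the
disjunction of the branch instances of its matrix is a tautology.
\end{definition}

Our matrices have the form $\lnot\theta$. A game tree is then winning if
and only if no truth assignment to the atomic formulas satisfies all branch
instances of~$\theta$.

A sentence with a winning game tree is valid. Indeed, suppose that it fails
in some structure. Give values to the nodes in $\prec$-order, each time
choosing a counterexample to the corresponding universal quantifier. This
is possible because, by~(G2), all labels above the node already have
values. Then all branch instances of the matrix are false.

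\paragraph{Copycat play.}
Student plays \emph{copycat} if she always repeats Teacher's latest
variable. Let $G_T$ be the resulting game tree on~$T$: node~$i$ carries a
new variable~$b_i$, and the edge into it carries~$b_{i-1}$. See
Figure~\ref{fig:copycat}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\node (b0) at (0,0) {$b_0$};
\node (b1) at (-1.4,-1.3) {$b_1$};
\node (b2) at (1.4,-1.3) {$b_2$};
\node (b3) at (-1.4,-2.8) {$b_3$};
\node (b4) at (1.4,-2.8) {$b_4$};
\draw (b0) -- node[above left]{\scriptsize $b_0$} (b1);
\draw (b0) -- node[above right]{\scriptsize $b_1$} (b2);
\draw (b1) -- node[left]{\scriptsize $b_2$} (b3);
\draw (b2) -- node[right]{\scriptsize $b_3$} (b4);
\end{tikzpicture}
\caption{The game tree $G_T$ for $p(1)=p(2)=0$, $p(3)=1$, $p(4)=2$.}
\label{fig:copycat}
\end{figure}

\begin{definition}
A \emph{copycat sequence} for~$T$ in a game tree~$G$ is a sequence of nodes
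$b_0,\dots,b_m$, with $m\le n$, such that $b_0$ is the root and
\[
\edge{b_{p(i)}}{b_{i-1}}{b_i} \qquad\text{for } 1\le i\le m .
\]
If $m=n$, it is a \emph{copycat copy} of~$T$.
\end{definition}

A copycat copy is an embedding of~$T$ into~$G$: condition~(G2) gives
$b_{i-1}\prec b_i$, so \eqref{eq:embed} holds. On the image of this
embedding, Student's strategy is that of~$G_T$.

\section{A formula hard for a given game tree}\label{sec:one}

In the next theorem, Student may use terms of any language.

\begin{theorem}\label{thm:one}
For every totally ordered tree~$T$ of depth~$k$ there is a
sentence~$\Phi_T$ of the form~\eqref{eq:prenex}, with only unary predicate
symbols, such that:
\begin{enumerate}
\item[\rm (a)] Every game tree containing a copycat copy of~$T$ is winning
for~$\Phi_T$. In particular, $G_T$ is winning and $\Phi_T$ is valid.
\item[\rm (b)] Every winning game tree for~$\Phi_T$ contains a copycat copy
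of~$T$. In particular, $T$ embeds in it.
\end{enumerate}
\end{theorem}

\begin{proof}
Take unary predicates $Q_0,\dots,Q_n$, and read $Q_i(y)$ as ``$y$ has
mark~$i$''. Let $\Phi_T:=\Pi\,\lnot\theta_T$, where $\theta_T$ is the
conjunction of the clauses
\begin{align}
& Q_0(y_0), \label{eq:start}\\
& Q_{p(i)}(y_{\ell-1})\land Q_{i-1}(x_\ell)\to Q_i(y_\ell)
   \qquad (1\le i\le n,\ 1\le \ell\le k), \label{eq:step}\\
& \lnot Q_n(y_k). \label{eq:stop}
\end{align}
In a game tree~$G$, the branch instances of~$\theta_T$ together assert
$Q_0$ of the root, $\lnot Q_n$ of every leaf, and
\begin{equation}\label{eq:edge}
Q_{p(i)}(a)\land Q_{i-1}(t)\to Q_i(b)
\end{equation}
for every edge $\edge{a}{t}{b}$ and every $1\le i\le n$.

For~(a), let $b_0,\dots,b_n$ be a copycat copy of~$T$ in~$G$. By induction
on~$i$, these assertions imply $Q_i(b_i)$. But $b_n$ is at depth~$k$, so
they include $\lnot Q_n(b_n)$. Hence $G$ is winning.

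For~(b), let $b_0,\dots,b_m$ be a longest copycat sequence in~$G$, and
suppose that $m<n$. Make the atoms
\[
Q_0(b_0),\ Q_1(b_1),\ \dots,\ Q_m(b_m)
\]
true and all other atoms false. Then $Q_0$ holds of the root and $Q_n$
holds of nothing. Suppose the premises of~\eqref{eq:edge} are true. Then
$i\le m+1$, the node~$a$ is~$b_{p(i)}$, and the term~$t$ is~$b_{i-1}$. We
cannot have $i=m+1$, since $b$ would extend the sequence. So $i\le m$, and
(G3) gives $b=b_i$. Thus the conclusion $Q_i(b)$ is true. All branch
instances of~$\theta_T$ are satisfied, and $G$ is not winning.
\end{proof}

The sentence $\Phi_T$ has $kn+2$ clauses of at most three literals each. To
recover \cite[Theorem~3.1]{BP} in its original form, append a vacuous
quantifier~$\exists z$ to the prefix and add one edge below each leaf
of~$G_T$.

\section{Small formulas for large game trees}\label{sec:small}

The sentence $\Phi_T$ depends on~$T$ only through the number~$n$ and the
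function~$p$. To make it short, we write $Q(i,y)$ for $Q_i(y)$ and let a
fixed set of clauses compute $n$ and~$p$.

\subsection{Clauses for a computably enumerable relation}

We use a constant~$0$ and a unary function symbol~$S$. The numeral
$\num i$ is the term $S\cdots S0$ with $i$ occurrences of~$S$.

\begin{lemma}\label{lem:horn}
Let $\mathcal R\subseteq\N^3$ be computably enumerable. There is a
quantifier-free formula $\alpha(\vec w)$, built from $0$, $S$, a ternary
predicate~$R$ and auxiliary predicates, such that:
\begin{enumerate}
\item[\rm (i)] $\forall\vec w\,\alpha$ holds in an expansion~$\mathcal N$
of $(\N,0,S)$ in which $R$ denotes~$\mathcal R$.
\item[\rm (ii)] If $(r,i,j)\in\mathcal R$, then $R(\num r,\num i,\num j)$
follows propositionally from finitely many instances of~$\alpha$ at
numerals.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kleene's normal form theorem~\cite{Kleene}, there is a primitive
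recursive~$f$ such that $\vec a\in\mathcal R$ if and only if
$f(\vec a,e)=0$ for some~$e$. For each function~$g$ in a primitive
recursive definition of~$f$, take a predicate~$F_g$ for its graph. If $g$
is zero, successor or a projection, write down the clause $F_g(\vec a,t)$,
where $t$ is $0$, $Sa_1$ or~$a_j$ respectively. If $g$ is a composition
$h(g_1,\dots,g_s)$, write down
\[
F_{g_1}(\vec a,c_1)\land\dots\land F_{g_s}(\vec a,c_s)\land F_h(\vec c,e)
\to F_g(\vec a,e).
\]
If $g$ is defined by recursion from $h$ and~$h'$, write down
\[
F_h(\vec a,c)\to F_g(\vec a,0,c), \qquad
F_g(\vec a,e,c)\land F_{h'}(\vec a,e,c,c')\to F_g(\vec a,Se,c').
\]
Let $\alpha$ be the conjunction of these clauses and
$F_f(\vec a,e,0)\to R(\vec a)$, and let $\vec w$ list its variables.

Interpreting each $F_g$ as the graph of~$g$ gives~(i). Every true atom
$F_g(\cdots)$ with numerals as arguments follows from finitely many numeral
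instances of~$\alpha$, by induction on the definition of~$g$ and, in the
case of recursion, a further induction on~$e$. The last clause then
gives~(ii).
\end{proof}

\subsection{Short formulas for a sequence of trees}

Let $r\mapsto T_r$ be a partial computable function whose values are
totally ordered trees of depth~$k$. When $T_r$ is defined, let $n_r$ be its
last node and $p_r$ its parent function. The root has no parent, so we use
its place to record~$n_r$, and put
\begin{equation}\label{eq:R}
\mathcal R ~:=~ \bigcup_{r:\ T_r\text{ is defined}}
\bigl(\{(r,0,n_r)\}\cup\{(r,i,p_r(i)) : 1\le i\le n_r\}\bigr).
\end{equation}
This relation is computably enumerable. Take $\alpha$ and~$\mathcal N$ from
Lemma~\ref{lem:horn}, and a new binary predicate~$Q$. Let $\eta(r)$ be the
conjunction of $\alpha(\vec w)$ and the following versions of
\eqref{eq:start}--\eqref{eq:stop}:
\begin{align}
& Q(0,y_0), \label{eq:ustart}\\
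& R(r,Su,v)\to\bigl[\,Q(v,y_{\ell-1})\land Q(u,x_\ell)\to Q(Su,y_\ell)\,\bigr]
   \qquad (1\le\ell\le k), \label{eq:ustep}\\
& R(r,0,v)\to\lnot Q(v,y_k). \label{eq:ustop}
\end{align}
Define
\[
\Psi_r ~:=~ \Pi\,\exists u\,\exists v\,\exists\vec w\;\lnot\eta(\num r).
\]
Only the numeral depends on~$r$. Hence $\Psi_r$ has length linear in~$r$
and can be written down in time polynomial in~$r$. The next theorem is
\cite[Theorem~4.4]{BP}, with these sentences in place of the original ones.

\begin{theorem}\label{thm:main}
For every $r$ such that $T_r$ is defined:
\begin{enumerate}
\item[\rm (a)] $\Psi_r$ is valid. It has a winning game tree that consists
of~$T_r$, played copycat, and additional edges at depth $k+1$ for the last
existential block.
\item[\rm (b)] Every winning game tree for~$\Psi_r$ contains a copycat copy
of~$T_r$. In particular, $T_r$ embeds in it.
\end{enumerate}
\end{theorem}

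\begin{proof}
Write $T$, $n$, $p$ for $T_r$, $n_r$, $p_r$.

For~(a), use Lemma~\ref{lem:horn}(ii) to choose a finite nonempty set~$W$ of
tuples of numerals such that the instances of~$\alpha$ at~$W$ imply
$R(\num r,0,\num n)$ and all $R(\num r,\num i,\num{p(i)})$ with
$1\le i\le n$. Below each leaf of~$G_T$, add one edge for each tuple in
$\{\num 0,\dots,\num n\}^2\times W$.

Fix a branch of~$G_T$, and read $Q_i(t)$ as $Q(\num i,t)$. The instances
of~$\eta(\num r)$ on the extensions of this branch propositionally imply
the instance of~$\theta_T$ on it. Namely, \eqref{eq:ustart}
is~\eqref{eq:start}; clause \eqref{eq:ustep} with $u=\num{i-1}$ and
$v=\num{p(i)}$ yields~\eqref{eq:step}; and clause \eqref{eq:ustop} with
$v=\num n$ yields~\eqref{eq:stop}. By Theorem~\ref{thm:one}(a), the branch
instances of~$\theta_T$ cannot all be satisfied. So the extended tree is
winning, and $\Psi_r$ is valid.

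For~(b), let $G^*$ be a game tree for~$\Psi_r$ whose upper part~$G$ contains
no copycat copy of~$T$. By Theorem~\ref{thm:one}(b), some truth
assignment~$\sigma$ satisfies all branch instances of~$\theta_T$ in~$G$.
For a term~$s$, let $|s|$ be its value in~$\mathcal N$ when all variables,
and any function symbols other than~$S$, are given the value zero. Define a
new truth assignment as follows.
\begin{itemize}
\item $Q(s,t)$ is true if and only if $|s|\le n$ and $\sigma$ makes
$Q_{|s|}(t)$ true.
\item For a predicate~$F$ of~$\alpha$, including~$R$, the atom
$F(s_1,\dots,s_j)$ is true if and only if
$\mathcal N\models F(|s_1|,\dots,|s_j|)$.
\end{itemize}
Consider the instance of~$\eta(\num r)$ on a branch of~$G^*$, with terms
$s$ and~$s'$ played for $u$ and~$v$. Its conjunct~$\alpha$ is true by
Lemma~\ref{lem:horn}(i). Clause \eqref{eq:ustart} is true because $\sigma$
satisfies~\eqref{eq:start}. If the $R$-atom in~\eqref{eq:ustep} is true,
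then $|s|=i-1$ and $|s'|=p(i)$ for some $1\le i\le n$, so the bracket is
true because $\sigma$ satisfies~\eqref{eq:step}. If the $R$-atom
in~\eqref{eq:ustop} is true, then $|s'|=n$, so the conclusion is true
because $\sigma$ satisfies~\eqref{eq:stop}. Thus all branch instances
of~$\eta(\num r)$ are true, and $G^*$ is not winning.
\end{proof}

\begin{corollary}
For valid sentences with prefix $\Pi\,\exists\vec z$, no computable
function of the length of the sentence bounds the least size of the upper
part of a winning game tree.
\end{corollary}

\begin{proof}
If the $r$-th Turing machine halts on empty input after exactly $s$ steps,
let $T_r$ consist of $s+1$ paths of length~$k$ joined at the root, ordered
one after another. Otherwise leave $T_r$ undefined. By
Theorem~\ref{thm:main}, a computable bound for~$\Psi_r$ would bound~$s$ and
so decide the halting problem.
\end{proof}

\section{Open problems}

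Our sentences are designed to force a given tree. They do not address the
problem, raised in~\cite{BP}, of finding natural theorems whose proofs need
complex trees.

Two variations of the game are also not treated here. First, the proof of
Theorem~\ref{thm:one}(b) uses the rule~(G3) against repeated moves, as does
the proof of \cite[Theorem~4.4]{BP}. The argument in the appendix avoids
this rule but uses an extra level of the tree. Does Theorem~\ref{thm:one}
hold without~(G3), for the exact prefix~$\Pi$ and a suitable language?
Second, one can let Student make several moves before Teacher answers, as
in~\cite{JT}. Which patterns of parallel play can a sentence force?

\appendix

\section{Games in an arithmetic theory}\label{sec:theory}

A game tree is \emph{winning in} a theory~$\mathcal T$ if $\mathcal T$
proves the disjunction of the branch instances of the matrix. Different
terms may now be provably equal, so (G3) is of no help. We therefore put
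the marks on codes of whole plays. Having Student submit such a code is an
idea from \cite[Section~4.2]{BP}.

Let $\mathcal T$ be a theory with equality whose language contains $0$,
$S$, a binary function symbol~$\beta$, and a predicate~$P$ of arity at least
two. We treat $P$ as binary by filling its other places with~$0$. Suppose
that all symbols except~$P$ have a fixed interpretation on~$\N$, with $0$,
$S$ and~$=$ standard, and that the following hold.
\begin{itemize}
\item[(T1)] $\N$ is a model of~$\mathcal T$ under every interpretation
of~$P$.
\item[(T2)] For each~$n$ there is a term $\langle z_0,\dots,z_n\rangle$
such that $\mathcal T$ proves
$\beta(\num i,\langle z_0,\dots,z_n\rangle)=z_i$ for all $i\le n$.
\item[(T3)] Every computably enumerable $\mathcal R\subseteq\N^3$ is defined
in~$\N$ by a formula $\exists e\,\rho(e,r,i,j)$, with $\rho$ quantifier-free
and not containing~$P$, such that for each $(r,i,j)\in\mathcal R$ there is
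an~$e$ with $\mathcal T\vdash\rho(\num e,\num r,\num i,\num j)$.
\end{itemize}
The theory $\mathcal T^{P,f}$ of \cite[Section~4.1]{BP} has these
properties; see conditions (3) and~(4$'$) there. So the next theorem
contains \cite[Theorem~4.2]{BP} and extends it to partial sequences. The
quantifier~$\forall z'$ is vacuous and serves only to match the prefix used
there. The game trees have depth $k+1$, with all nodes labeled.

\begin{theorem}
For every partial computable sequence of totally ordered trees~$T_r$ of
depth~$k$ there is a quantifier-free formula~$\chi(r)$ such that, whenever
$T_r$ is defined, the sentence
$\Pi\,\exists z\,\forall z'\,\lnot\chi(\num r)$ has the following
properties.
\begin{enumerate}
\item[\rm (a)] It has a game tree that is winning in~$\mathcal T$ and whose
restriction to depth~$k$ is~$G_{T_r}$.
\item[\rm (b)] $T_r$ embeds in every game tree for it that is winning
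in~$\mathcal T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\rho$ from (T3) for the relation~\eqref{eq:R}. Let $e,u,v,w$
abbreviate the terms $\beta(\num0,z),\dots,\beta(\num3,z)$, and let $w[s]$
abbreviate $\beta(s,w)$. Let $\chi(r)$ be the conjunction, over
$1\le\ell\le k$, of the three formulas
\begin{align*}
& y_0=w[0]\to P(0,w),\\
& \rho(e,r,Su,v)\land P(u,w)\land
  (y_{\ell-1},x_\ell,y_\ell)=(w[v],w[u],w[Su])\to P(Su,w),\\
& \rho(e,r,0,v)\to\lnot P(v,w),
\end{align*}
where the equality of triples is read componentwise. Again write $T,n,p$
for $T_r,n_r,p_r$.

For~(a), let $b_0,\dots,b_n$ be the nodes of~$G_T$, and put
$\omega=\langle b_0,\dots,b_n\rangle$. For $i\le n$, let $e_i$ be the number
given by~(T3) for the triple of~$\mathcal R$ that begins with $r,i$. After
playing~$G_T$, Student plays below each leaf the terms
\[
\langle\num{e_0},0,\num n,\omega\rangle \qquad\text{and}\qquad
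\langle\num{e_i},\num{i-1},\num{p(i)},\omega\rangle \quad(1\le i\le n).
\]
In~$\mathcal T$, the branch instances of~$\chi(\num r)$ imply
$P(\num i,\omega)$ by induction on~$i$, using a branch through~$b_i$. They
also imply $\lnot P(\num n,\omega)$. So the tree is winning in~$\mathcal T$.

For~(b), suppose that $T$ does not embed in the game tree~$G$. Give the
nodes of~$G$ values in~$\N$, in $\prec$-order. Choose each value larger than
those of all earlier nodes, and larger than those of the terms on the edges
into this node and into earlier nodes; these terms have values by~(G2).
Then different nodes have different values. Moreover, if the term on the
edge into~$b$ has the same value as a node~$b'$, then $b'\prec b$.

Let $P(m,c)$ hold if and only if $m\le n$ and
$\beta(0,c),\dots,\beta(m,c)$ are the values of nodes $b_0,\dots,b_m$ such
that $b_0$ is the root and \eqref{eq:embed} holds for $1\le i\le m$. On
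every branch, the first formula of~$\chi(\num r)$ is true by definition.
The third is true because $P(n,c)$ never holds.

Suppose the premises of the second are true, and let $\edge{a}{t}{b}$ be the
$\ell$-th edge of the branch. Then $u,v,w$ have values $i-1,p(i),c$ for
some $1\le i\le n$ and some~$c$, and $P(i-1,c)$ is witnessed by nodes
$b_0,\dots,b_{i-1}$. The node~$a$ has the value of~$b_{p(i)}$, so
$a=b_{p(i)}$. The term~$t$ has the value of~$b_{i-1}$, so
$b_{i-1}\prec b$. Finally, $b$ has the value $\beta(i,c)$. Hence taking
$b_i:=b$ witnesses $P(i,c)$.

By~(T1), all branch instances of~$\chi(\num r)$ thus hold in a model
of~$\mathcal T$, and $G$ is not winning in~$\mathcal T$.
\end{proof}

\end{document}
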